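# Local minimizers of a quadratic on any quadric are extremal eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the minimization of a quadratic function subject to one quadratic equation. When the constraint is a sphere, Rontsis, Goulart and Nakatsukasa showed that the local-nonglobal minimizer is determined by the second-rightmost eigenvalue of a $2n\times 2n$ matrix. We extend this result to arbitrary quadrics, without any definiteness assumption. Our matrix depends on a real shift. If the Hessian of the Lagrangian has $\kappa$ negative eigenvalues at the shift, then every local-nonglobal minimizer corresponds to one of the $4\kappa+2$ rightmost or leftmost eigenvalues. This number is optimal for every $\kappa$, and a shift with $\kappa\le1$ exists whenever a strict local-nonglobal minimizer does. For $\kappa=0$ we obtain an exact criterion, as well as the Morse index of the stationary point attached to any nonzero real simple eigenvalue. We also prove that no instance has more than two strict local-nonglobal minimizers, a bound previously known for definite pairs of Hessians.

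## 1 Introduction

Active-set and branch-and-bound methods for quadratically constrained problems need the local minimizers of their subproblems, because the remaining constraints may cut off the global ones. In this paper we study the local minimizers of the Generalized Trust-Region Subproblem

$$
\begin{array}{ll}\text{minimize}& f(x):=x^TPx+2q^Tx\\ \text{subject to}& g(x):=x^TBx+2b^Tx+c=0,\end{array}\tag{G}
$$

where $x\in\mathbb R^n$, $P,B\in\mathbb S^n$, $q,b\in\mathbb R^n$ and $c\in\mathbb R$. We assume only that $B\neq0$, since otherwise every local minimizer is global. In particular, (G) may be unbounded below, as can happen when bounding constraints are left out of a working set.

The best understood case is the Trust-Region Subproblem (TRS), where $g(x)=\|x\|^2-r^2$. Martínez [7] proved that it has at most one *local-nonglobal* minimizer. Adachi et al. [1] obtained the global minimizer from the rightmost eigenvalue of

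$$
M:=\begin{bmatrix}-P&qq^T/r^2\\ I&-P\end{bmatrix},
$$

and Salahi et al. [9] applied this eigenproblem to the local-nonglobal one. The main theorem of Rontsis, Goulart and Nakatsukasa [8, Theorem 2] is that, outside the so-called hard case, a second-order sufficient local-nonglobal minimizer exists exactly when the second-rightmost eigenvalue of $M$ is real and simple. Wang and Xia [13] then showed that second-order sufficiency is automatic.

Less is known for other quadrics. When some $P+\sigma B$ is positive definite, Adachi and Nakatsukasa [2] compute the global minimizer from one extremal eigenpair of a shifted pencil. Under the same assumption, Taati and Salahi [11] obtain up to $2n+1$ candidates for local-nonglobal minimizers from an eigenproblem. Wang, Song and Xia [12] bounded the number of these minimizers by $\min\{\operatorname{rank}B+1,n\}$ for *definite pairs*, i.e. when some linear combination of $P$ and $B$ is positive definite. Ai, Zhang and Yuan [3] reduced the bound to two, again for definite pairs, which settled a conjecture of [10]. They also gave a bisection algorithm. To our knowledge, the position of the relevant eigenvalues in the spectrum has not been determined beyond the TRS, and no constant bound on the number of minimizers is known for general pairs.

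We answer both questions. Theorem 1 locates the eigenvalue of every local-nonglobal minimizer, for any quadric and any admissible shift, with an optimal constant. Theorem 2 gives exact positions when the shift is definite. It covers saddle points and maximizers too, and it contains the criterion of [8] as a limiting case. Theorem 3 removes the definiteness assumption from the bound of [3].

Section 2 states these results and the resulting algorithm, with the longer proofs deferred to §§2.A–2.C. Section 3 shows that the constants cannot be improved.

**Notation used:** $\mathbb S^n$ is the space of real symmetric matrices of order $n$, and $n_-(A)$ is the number of negative eigenvalues of $A$. The bracket $[\,\cdot\,]$ is $1$ if the enclosed statement holds and $0$ otherwise. The open upper half-plane is $\mathbb U$. Zeros and eigenvalues are counted with algebraic multiplicity.

## 2 The Generalized Trust-Region Subproblem

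Let $H(\mu):=P+\mu B$ and $w(x):=Bx+b$. A KKT point of (G) is a feasible $x$ such that $H(\mu)x+q+\mu b=0$ for some real multiplier $\mu$. Expanding $f+\mu g$ about such a point gives

$$
f(x+y)-f(x)=y^TH(\mu)y\qquad\text{whenever }g(x+y)=0.\tag{1}
$$

The point is *regular* if $w(x)\ne0$, and its tangent space is then $T:=w(x)^\perp$. A regular KKT point is *nondegenerate* if the form $H(\mu)$ is nonsingular on $T$. Its (Morse) *index* is the number of negative eigenvalues of this restricted form.

When $H(\mu)$ is nonsingular, define

$$
x(\mu):=-H(\mu)^{-1}(q+\mu b),\qquad d(\mu):=(f+\mu g)(x(\mu)),\qquad s(\mu):=g(x(\mu)).
$$

Thus $s(\mu)=0$ is the secular equation. Differentiation gives $d'=s$ and $s'=-2w^TH^{-1}w$, where $w=w(x(\mu))$. The $H$-orthogonal complement of $T$ is spanned by $H^{-1}w$. Hence, if $H(\mu)$ is nonsingular and $s(\mu)=0$, the KKT point $x(\mu)$ is nondegenerate iff $s'(\mu)\ne0$, in which case

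$$
\operatorname{index}x(\mu)=n_-(H(\mu))-[s'(\mu)>0].\tag{2}
$$

The following facts are known; see [3, §2] and the earlier versions in [11, 12]. We include a short proof for completeness.

**Lemma 1.** *Let $x^*$ be a local-nonglobal minimizer of (G).*

1. *It is a regular KKT point. At its multiplier $\mu^*$, the matrix $H(\mu^*)$ is positive semidefinite on $T$ and has exactly one negative eigenvalue.*
2. *The form $B$ vanishes on the subspace $K(x^*):=\{y\in T: y^TH(\mu^*)y=0\}$. Hence $x^*+K(x^*)$ is feasible and $f$ is constant on it.*

*Moreover, the strict local-nonglobal minimizers are exactly the points $x(\mu)$ with*

$$
\det H(\mu)\ne0,\qquad n_-(H(\mu))=1,\qquad s(\mu)=0<s'(\mu).\tag{3}
$$

*Proof.* If $w(x^*)=0$, every feasible point lies on a feasible line through $x^*$. A local minimizer of a quadratic on a line is global, so $x^*$ would be global. Thus $x^*$ is regular, and the standard necessary conditions apply. By (1), $H:=H(\mu^*)$ is not positive semidefinite. This proves the first claim.

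Choose $p$ with $p^THp<0$, so that $p\notin T$. Suppose $y\in K(x^*)$ and $y^TBy\neq0$. The implicit function theorem gives a feasible curve $x^*+ty+\tau(t)p$ with $\tau(t)=\tau_2t^2+O(t^3)$ and $\tau_2\ne0$. By (1), $f$ changes along it by $2t\tau\,y^THp+\tau^2p^THp$. This is negative for small $t$ of a suitable sign, a contradiction.

If $x^*$ is strict, then $K(x^*)=\{0\}$. So $H$ is positive definite on $T$ and nonsingular, and (2) gives (3). Conversely, (2) and (3) make $x(\mu)$ a strict local minimizer. As $B\neq0$, we can choose $p$ above with $p^TBp\ne0$. The line $x(\mu)+\mathbb Rp$ then contains a second feasible point, where $f$ is smaller by (1). ∎

We now turn the secular equation into an eigenproblem, shifting and inverting the multiplier as in [2]. Call $\sigma\in\mathbb R$ an *admissible shift* if $H(\sigma)$ is nonsingular and $s_0:=s(\sigma)\ne0$. For such a shift put

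$$
v:=w(x(\sigma)),\qquad u:=H(\sigma)^{-1}v,\qquad C:=H(\sigma)^{-1}B,
$$

$$
M_\sigma:=\begin{bmatrix}-C+2uv^T/s_0&-uv^TC/s_0\\ I&-C\end{bmatrix}.
$$

Define also the polynomial $\chi(\mu):=s(\mu)\det H(\mu)^2$.

**Proposition 1.** *For $\xi\neq0$ and $\mu=\sigma+1/\xi$,*

$$
\det(\xi I-M_\sigma)=\xi^{2n}\chi(\mu)/\chi(\sigma).\tag{4}
$$

*If $(\xi,[z_1;z_2])$ is an eigenpair of $M_\sigma$ and $H(\mu)$ is nonsingular, then*

$$
x(\mu)=x(\sigma)-\frac{s_0\,z_1}{v^T(2z_1-Cz_2)}.\tag{5}
$$

*Proof.* By continuity we may assume that $H(\mu)$ is nonsingular. Subtracting the equations for $x(\mu)$ and $x(\sigma)$ gives $x(\mu)-x(\sigma)=-(\xi I+C)^{-1}u$. Therefore

$$
s(\mu)=s_0-2v^T(\xi I+C)^{-1}u+v^TC(\xi I+C)^{-2}u.\tag{6}
$$

Write $\xi I-M_\sigma=L-[u;0]\,\ell^T$, where

$$
L:=\begin{bmatrix}\xi I+C&0\\-I&\xi I+C\end{bmatrix},\qquad \ell^T:=\frac1{s_0}\begin{bmatrix}2v^T&-v^TC\end{bmatrix}.
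$$

We have $L^{-1}[u;0]=[(\xi I+C)^{-1}u;\,(\xi I+C)^{-2}u]$. The matrix determinant lemma and (6) give $\det(\xi I-M_\sigma)=\det(\xi I+C)^2s(\mu)/s_0$, which is (4). An eigenvector satisfies $z=(\ell^Tz)L^{-1}[u;0]$, so $\ell^Tz\neq0$ and (5) follows. ∎

Our main result is the following.

**Theorem 1.** *Let $\sigma$ be an admissible shift and $\kappa:=n_-(H(\sigma))$. Let $x^*$ be a regular local minimizer of (G), for instance any local-nonglobal minimizer, with multiplier $\mu^*$. Then $\xi^*:=1/(\mu^*-\sigma)$ is an eigenvalue of $M_\sigma$, and at most $4\kappa+1$ eigenvalues $\xi$ satisfy*

$$
\operatorname{Re}(\xi/\xi^*)>1.
$$

*That is, up to ties, $\xi^*$ is among the $4\kappa+2$ rightmost eigenvalues if it is positive, and among the $4\kappa+2$ leftmost if it is negative. For all $\kappa\geq0$ and $n\ge2\kappa+1$, the bound is attained by a strict local-nonglobal minimizer of some instance.*

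*Proof.* See §2.A for the bound and §3.1 for its attainment. ∎

### 2.1 Definite shifts

When $\kappa=0$, the position of an eigenvalue determines the nature of its KKT point. Replacing $(g,\sigma)$ by $(-g,-\sigma)$ if necessary, we can assume that $s(\sigma)>0$. We number the eigenvalues of $M_\sigma$ so that $\operatorname{Re}\xi_1\ge\dots\ge\operatorname{Re}\xi_{2n}$.

**Theorem 2.** *Suppose that $H(\sigma)\succ0$ and $s(\sigma)>0$. If $\xi_j$ is real, simple and nonzero, then no other eigenvalue has the same real part, and $x(\sigma+1/\xi_j)$ is a nondegenerate KKT point of index*

$$
\Big\lfloor \frac{j-1}2\Big\rfloor\quad\text{if }\xi_j>0,\qquad\qquad n-\Big\lfloor \frac j2\Big\rfloor\quad\text{if }\xi_j<0.
$$

*The local-nonglobal minimizers of (G) are exactly the following:*

- *$x(\sigma+1/\xi_2)$, if the second-rightmost eigenvalue $\xi_2$ is real, simple and positive;*
- *$x(\sigma+1/\xi_{2n})$, if the leftmost eigenvalue $\xi_{2n}$ is real, simple and negative.*

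*Proof.* See §2.B. ∎

On the sphere, indices are usually described through the eigenvalues of $P$ and the sign of $s'$, as in (2); see e.g. [6, §2]. They can also be read from the spectrum of $M$ alone.

**Corollary 1.** *For the TRS, let $\mu$ be a real simple eigenvalue of $M$, and suppose that exactly $N$ eigenvalues have larger real part. Then $x(\mu)$ is a nondegenerate KKT point of index $\lfloor N/2\rfloor$.*

*Proof.* Here $\chi(\mu)=-r^2\det(\mu I-M)$ [8, §2.A]. For large $\sigma$ we have $H(\sigma)\succ0$ and $s(\sigma)<0$. After the change of sign, the eigenvalues in Theorem 2 are $1/(\sigma-\mu')$, where $\mu'$ ranges over the spectrum of $M$. For large $\sigma$, the inequality $\operatorname{Re}1/(\sigma-\mu')>1/(\sigma-\mu)$ holds iff $\operatorname{Re}\mu'>\mu$. Hence $j=N+1$. ∎

The cases $N=0$ and $N=1$ are the global and local-nonglobal minimizers of [1] and [8].

### 2.2 The number of local-nonglobal minimizers

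For general pairs, local-nonglobal minimizers need not be isolated. For example, $f=x_1x_3$ equals $x_1^2x_2$ on the quadric $x_3=x_1x_2$, and so has a half-line of them. The next result allows for this.

**Theorem 3.** *The local-nonglobal minimizers of (G) are contained in the union of at most two feasible affine subspaces, on each of which $f$ is constant. In particular, they have at most two objective values, and at most two of them are strict.*

*Proof.* See §2.C. ∎

### 2.3 An algorithm for the strict local-nonglobal minimizers

If a strict local-nonglobal minimizer exists, then (3) shows that $\chi\not\equiv0$ and that the open set

$$
\Sigma:=\{\sigma\in\mathbb R:\det H(\sigma)\ne0,\ n_-(H(\sigma))\le1\}
$$

is nonempty. This set depends only on $P$ and $B$, and all but at most $2n$ of its points are then admissible. The following procedure therefore finds every strict local-nonglobal minimizer.

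1. Choose an admissible $\sigma\in\Sigma$ and normalize so that $s(\sigma)>0$. If there is none, report that no such minimizer exists.
2. If $H(\sigma)\succ0$, compute the two rightmost eigenpairs and the leftmost eigenpair of $M_\sigma$. Apply Theorem 2 and (5).
3. Otherwise, compute the six rightmost and six leftmost eigenpairs, including ties. Return (5) for each nonzero real eigenvalue whose multiplier satisfies (3).

Products with $M_\sigma$ require solves with the one fixed matrix $H(\sigma)$.

The results also apply to the constraint $g(x)\le0$. A local-nonglobal minimizer of that problem lies on the boundary, with $\mu^*>0$ and $n_-(H(\mu^*))=1$ [3, §2]. By the last step in the proof of Lemma 1, it is a local-nonglobal minimizer of (G). Conversely, a point satisfying (3) with $\mu>0$ is second-order sufficient for the inequality problem.

### 2.A Proof of Theorem 1

As in [8], the proof rests on the argument principle. We use it in the following form. Let $F$ be a real rational function with no zero or pole on the imaginary axis, and with $F(z)\sim \text{const}\cdot z^m$ at infinity. If $\Delta$ is the increase of $\arg F(\mathrm iy)$ as $y$ goes from $0$ to $\infty$, then

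$$
\#\{\text{zeros with }\operatorname{Re}z>0\}-\#\{\text{poles with }\operatorname{Re}z>0\}=\frac m2-\frac\Delta\pi.\tag{7}
$$

We first apply (7) to the proper holomorphic self-maps of $\mathbb U$, i.e. the finite Blaschke products of the half-plane. These are the nonconstant functions

$$
h(z)=az+a_0-\sum_i\frac{m_i}{z-t_i},\qquad a\ge0,\quad m_i>0,\quad a_0,t_i\in\mathbb R,\tag{8}
$$

with finitely many distinct $t_i$.

**Lemma 2.** *If the function (8) has $k$ poles in $(0,\infty)$, then it has at most $2k$ critical points in $\mathbb U$ with positive real part.*

*Proof.* We may assume that the sum is nonempty. Replacing $h(z)$ by $h(z+\epsilon)$ for a small $\epsilon>0$, we may also assume that the $|t_i|$ are distinct and nonzero, and that $h'$ has no zero on the imaginary axis. Now

$$
\operatorname{Im}h'(\mathrm iy)=2y\sum_i\frac{m_it_i}{(y^2+t_i^2)^2}.
$$

When ordered by $t_i^2$, the coefficients $m_it_i$ change sign at most $2k$ times.

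Descartes' rule of signs holds for the zeros in $\tau>0$ of sums $\sum_i c_i(\tau+\tau_i)^{-p}$ with $p>0$ and distinct $\tau_i>0$. To see this, choose $\bar\tau$ between two consecutive $\tau_i$ at which the sign changes, multiply by $(\tau+\bar\tau)^p$ and differentiate. The result is a positive multiple of $\sum_i c_i(\tau_i-\bar\tau)(\tau+\tau_i)^{-p-1}$, which has one sign change fewer. Rolle's theorem and induction give the rule.

Thus $h'(\mathrm iy)$ is real for at most $2k$ values $y>0$, and $|\Delta|\le(2k+1)\pi$. By (7) with $m\le0$, $h'$ has at most $4k+1$ zeros in the right half-plane. They are nonreal and occur in conjugate pairs, so at most $2k$ lie in $\mathbb U$. ∎

**A normal form at the minimizer.** The pair $(P,B)$ need not be simultaneously diagonalizable, so we diagonalize only on the tangent space. Let $x^*$ be a regular KKT point at which $H^*:=H(\mu^*)$ is positive definite on $T$. Choose an $H^*$-orthonormal basis $p_1,\dots,p_{n-1}$ of $T$ that diagonalizes the form $B$. Complete it with a vector $p_0$ that is $H^*$-orthogonal to $T$ and has $w(x^*)^Tp_0=1$. In the coordinates $x=x^*+\sum_i y_ip_i$,

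$$
\begin{aligned}
f+\mu^*g&=f(x^*)+\gamma y_0^2+\sum_{i\ge1}y_i^2,\\
g&=2y_0+\alpha y_0^2+2y_0\sum_{i\ge1}e_iy_i+\sum_{i\ge1}\beta_iy_i^2.
\end{aligned}\tag{9}
$$

Put $\rho_i:=e_i^2$ and $\mu=\mu^*+1/\zeta$. In these coordinates $\zeta H(\mu)=B+\zeta H^*$ is an arrow matrix. The Schur complement of its block $\operatorname{diag}(\zeta+\beta_i)$ is

$$
S(\zeta):=\alpha+\gamma\zeta-\sum_i\frac{\rho_i}{\zeta+\beta_i}.
$$

With $R(\zeta):=\zeta S(\zeta)$, we obtain

$$
d(\mu)=f(x^*)-\frac1{R(\zeta)},\qquad R'(\zeta)=\alpha+2\gamma\zeta-\sum_i\frac{\rho_i\beta_i}{(\zeta+\beta_i)^2}.\tag{10}
$$

Hence $s(\mu)=-R'(\zeta)/S(\zeta)^2$ and, up to a nonzero constant factor,

$$
\chi(\mu)=\zeta^{-2n}\,\Pi(\zeta),\qquad \Pi(\zeta):=R'(\zeta)\prod_i(\zeta+\beta_i)^2.\tag{11}
$$

The polynomial $\Pi$ has degree at most $2n-1$, so $\chi(\mu^*)=0$.

**Reduction to a generic rational function.** Let $x^*$ be as in Theorem 1. We have $\mu^*\ne\sigma$, because $x(\sigma)$ is infeasible. Adding $\epsilon\|x-x^*\|^2$ to $f$ makes $H^*$ positive definite on $T$. For small $\epsilon>0$ it preserves $\mu^*$, $\kappa$ and admissibility. Both assertions about $\xi^*$ pass to the limit $\epsilon\to0$ by continuity of eigenvalues. So we may assume (9), and then $\xi^*$ is an eigenvalue by (4).

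Rescaling $g$ multiplies all eigenvalues by a common real factor, so we may assume that $\sigma-\mu^*=1$. Then $\xi/\xi^*=1+1/(\zeta-1)$. By (4) and (11), the number to be bounded is

$$
N:=\#\{\text{zeros of }\Pi\text{ with }\operatorname{Re}\zeta>1\}.
$$

A sufficiently small change of the parameters in (9) preserves $\kappa$ and cannot decrease $N$. We may therefore assume that $\gamma\ne0$, that all $\rho_i>0$, and that the $\beta_i$ are distinct and different from $0$ and $-1$. The zeros of $\Pi$ are then the finite critical points of $R$, and

$$
\kappa=\#\{\text{poles of }S\text{ in }(1,\infty)\}+[S(1)<0].\tag{12}
$$

By perturbing $\alpha$, we may further assume that the zeros of $S$ and $R'$ are simple and different from $0$ and $1$. We may also assume that $R$ is nonreal at each nonreal critical point. This is possible because the derivative of a critical value with respect to $\alpha$ is the critical point itself.

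Call a real zero of $S$ *rising* if $S'>0$ there, and *falling* otherwise.

**Lemma 3.** *If $\gamma>0$, all zeros of $S$ are real and rising, and $\kappa$ of them lie in $(1,\infty)$. If $\gamma<0$, exactly one zero $\zeta_0\in\mathbb U\cup\mathbb R$ is not a rising real zero, and $(1,\infty)$ contains $\kappa-1+[\zeta_0\in(1,\infty)]$ rising zeros.*

*Proof.* The function $S$ has $n$ zeros and $n-1$ finite poles. It tends to $+\infty$ on the left of each pole and to $-\infty$ on the right. Compare its signs at the ends of the intervals between poles. The number of rising zeros minus the number of falling zeros is $n$ if $\gamma>0$ and $n-2$ if $\gamma<0$. By (12), the same difference on $(1,\infty)$ is $\kappa$ or $\kappa-1$ respectively. Nonreal zeros occur in conjugate pairs, and the claims follow. ∎

**Cutting the half-plane into faces.** We now divide $\mathbb U$ into pieces to which Lemma 2 applies. The decomposition is of the kind used by Eremenko and Gabrielov [4] for real rational functions.

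The set $\{\zeta\in\mathbb U:R(\zeta)\in\mathbb R\}$ contains no critical point. It contains no closed curve either, since $\operatorname{Im}R$ is harmonic and nonconstant in $\mathbb U$. It thus consists of finitely many disjoint arcs. Their endpoints are the real critical points and the double pole $\infty$, each of which ends exactly one arc.

The arcs cut $\mathbb U$ into Jordan domains of the Riemann sphere, which we call *faces*. A face is *positive* or *negative* according to the sign of $\operatorname{Im}R$ in it. The two sides of an arc have opposite signs.

The function $R$ maps each face $\Omega$ properly onto a half-plane. If $\varphi:\mathbb U\to\Omega$ is conformal, then $\pm R\circ\varphi$ has the form (8), and $\varphi$ extends to a homeomorphism of the closures. So there is an integer $\deg\Omega\ge1$ such that $R$ takes each value in $\mathbb R\cup\{\infty\}$ at exactly $\deg\Omega$ points of $\partial\Omega$, and has $\deg\Omega-1$ critical points in $\Omega$.

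A noncritical real point, or a finite pole, borders exactly one face. This face is positive iff $R'>0$ nearby. Since $R=\zeta S$, we have:

> $(\ast)$ Poles and rising zeros of $S$ border positive faces if they lie in $(0,\infty)$, and negative faces if they lie in $(-\infty,0)$.

The point $\infty$ borders one face of each sign.

**Lemma 4.** *The boundary of a positive face meets $[0,\infty)$ in an interval, possibly empty. The same holds for a negative face and $(-\infty,0]$.*

*Proof.* Suppose that a positive face $\Omega$ borders $a$ and $a'$, where $0\le a<a'$, but not all of $(a,a')$. A crosscut of $\Omega$ from $a$ to $a'$, together with $[a,a']$, bounds a domain that contains points both inside $\Omega$ and outside $\overline\Omega$. This domain meets a boundary arc of $\Omega$, so it contains a negative face. That face must border a pole, necessarily in $[a,a']$, which contradicts $(\ast)$. The second claim is symmetric. ∎

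Define the *base* $I_\Omega$ to be $\partial\Omega\cap[0,1]$ for a positive face. For a negative face, let it be the closure of $\partial\Omega\cap(-\infty,0]$ in the Riemann sphere. Since $0$ and $1$ are not critical, the base is either empty or a nondegenerate arc of $\partial\Omega$.

Let $\operatorname{zer}\Omega$ and $\operatorname{pol}\Omega$ be the numbers of points of $\partial\Omega\setminus I_\Omega$ at which $R=0$ and $R=\infty$ respectively. Let $\operatorname{crit}\Omega$ be the number of critical points in $\Omega$ with $\operatorname{Re}\zeta>1$.

**Lemma 5.** *If $I_\Omega$ is empty, then $\operatorname{crit}\Omega\le\operatorname{zer}\Omega-1$. Otherwise, $\operatorname{crit}\Omega\le2\min(\operatorname{zer}\Omega,\operatorname{pol}\Omega)$.*

*Proof.* In the first case $\operatorname{zer}\Omega=\deg\Omega$, which gives the claim.

In the second case, choose $\varphi$ so that it maps the negative real axis onto the interior of $I_\Omega$. The function $\arg\varphi^{-1}(\zeta)-\arg(\zeta-1)$ is bounded and harmonic in $\Omega$. Apart from finitely many points, its boundary values are $\pi-\pi=0$ on $I_\Omega$ and are nonpositive elsewhere. By the maximum principle it is nonpositive in $\Omega$. Thus $\operatorname{Re}\zeta>1$ implies $\operatorname{Re}\varphi^{-1}(\zeta)>0$.

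The self-maps $h=\pm R\circ\varphi$ and $-1/h$ of $\mathbb U$ have the same critical points in $\mathbb U$. They have $\operatorname{pol}\Omega$ and $\operatorname{zer}\Omega$ poles in $(0,\infty)$ respectively. Apply Lemma 2 to both. ∎

We can now prove that $N\le4\kappa+1$. The zeros of $R$ are $0$ and the zeros of $S$. The point $0$ lies in the base of the face that it borders, and by $(\ast)$ so does every rising zero less than $1$. Rising zeros greater than $1$ border positive faces. The zero $\zeta_0$ borders at most one face of each sign, and it borders no positive face if $\zeta_0\in(1,\infty)$. Lemma 3 therefore gives

$$
\sum_{\Omega\text{ positive}}\operatorname{zer}\Omega\le\kappa,\qquad\sum_{\Omega\text{ negative}}\operatorname{zer}\Omega\le[\gamma<0].\tag{13}
$$

Assign each conjugate pair of critical points counted by $N$ to the face containing its upper member. Assign each real one to the positive face $\Omega$ that it borders. Such a point is an endpoint of the interval $\partial\Omega\cap[0,\infty)$. Hence a positive face with empty base receives at most two real points. A positive face with nonempty base receives at most one, and only if $1\in\partial\Omega$.

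By Lemma 5, the total $N_\Omega$ assigned to a face satisfies

$$
N_\Omega\le4\operatorname{zer}\Omega+[\Omega\text{ is positive and }1\in\partial\Omega].\tag{14}
$$

Only one face borders $1$, so (13) and (14) finish the proof if $\gamma>0$.

If $\gamma<0$, let $\Omega_+$ and $\Omega_-$ be the positive and negative faces at $\infty$. Note that $\Omega_-$ borders all large positive numbers. There are two cases.

*Case 1: $\partial\Omega_+$ does not meet $[0,\infty)$.* By $(\ast)$, the only pole on $\partial\Omega_+$ is $\infty$. Thus $\deg\Omega_+=\operatorname{zer}\Omega_+=1$ and $N_{\Omega_+}=0$. By (13) and (14), the other positive faces receive at most $4(\kappa-1)+1$ points, and the negative faces at most $4$.

*Case 2: $\partial\Omega_+$ contains a point $a\in[0,\infty)$.* A crosscut of $\Omega_+$ from $a$ to $\infty$ separates $\Omega_-$ from the negative real axis. By $(\ast)$, $\deg\Omega_-=1$, so $\Omega_-$ contains no critical point. Every other negative face has all its poles in its base, and receives nothing by Lemma 5. The positive faces receive at most $4\kappa+1$ points.

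In both cases $N\le4\kappa+1$. ∎

### 2.B Proof of Theorem 2

After a linear change of variables, $H(\sigma)=I$ and $B=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$. By (4) and (6),

$$
t(\xi):=s(\sigma+1/\xi)=s_0-\sum_i\frac{v_i^2(\lambda_i+2\xi)}{(\xi+\lambda_i)^2},\qquad \det(\xi I-M_\sigma)=\frac{t(\xi)}{s_0}\prod_i(\xi+\lambda_i)^2 .
$$

At a nonzero point $-\lambda_i$, the function $t$ is either analytic or has a double pole. Such a point is therefore never a simple eigenvalue.

Let $a:=\xi_j$ be real, simple and nonzero, and put $\mu:=\sigma+1/a$. Then all $\delta_i:=a+\lambda_i$ are nonzero, and $t(a)=0\ne t'(a)$. So $H(\mu)=\operatorname{diag}(\delta_i/a)$ is nonsingular and $x(\mu)$ is a nondegenerate KKT point. Also $v\ne0$, since $t(a)\neq s_0$.

Subtracting $t(a)=0$ from $t(a+z)$ term by term gives

$$
\Phi(z):=\frac{t(a+z)}{z(z+2a)}=\sum_i\frac{v_i^2}{\delta_i^2}\cdot\frac{2a\delta_i+(\delta_i+a)z}{(z+\delta_i)^2(z+2a)}.
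$$

The factor $z(z+2a)$ is chosen so that the imaginary parts of all terms have the same sign on the imaginary axis. Indeed, for $y>0$,

$$
\operatorname{Im}\Phi(\mathrm iy)=-2y\sum_i\frac{v_i^2}{\delta_i^2}\cdot\frac{3a^2\delta_i^2+(a^2+a\delta_i+\delta_i^2)y^2}{(\delta_i^2+y^2)^2(4a^2+y^2)}<0.\tag{15}
$$

In particular, no other eigenvalue has real part $a$.

Put $k:=\#\{i:\delta_i<0\}$ and $\eta:=[\Phi(0)<0]$. Since $\Phi(0)=-s'(\mu)/(2a^3)$, we have $\eta=[a\,s'(\mu)>0]$. As $y\to\infty$, $\Phi(\mathrm iy)\sim-s_0/y^2$. By (15), the change of argument is $\Delta=-(1-\eta)\pi$. Formula (7) with $m=-2$ now gives

$$
(j-1)-2k-[a<0]=-\eta.\tag{16}
$$

If $a>0$, then (2) gives the index $k-\eta$, which equals $\lfloor(j-1)/2\rfloor$ by (16). If $a<0$, it gives $(n-k)-(1-\eta)$, which equals $n-\lfloor j/2\rfloor$.

It remains to identify the local-nonglobal minimizers. For any such point $x^*$, both $H(\mu^*)$ and $B$ vanish as forms on $K(x^*)$, and hence so does $H(\sigma)$. Thus $K(x^*)=\{0\}$ and $x^*$ is strict. By (3) and (4), it corresponds to a real, simple, nonzero eigenvalue. Its index is zero, which leaves three possibilities:

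- If $a>0$ and $j=1$, then (16) gives $k=0$. So $H(\mu)\succ0$, and the minimizer is global by (1).
- If $a>0$ and $j=2$, then $k=1$ and $\eta=1$.
- If $a<0$ and $j=2n$, then $k=n-1$ and $\eta=0$.

In the last two cases (3) holds, and Lemma 1 completes the proof. ∎

### 2.C Proof of Theorem 3

**Lemma 6.** *Problem (G) has at most two strict local-nonglobal minimizers.*

*Proof.* Suppose that there are three, and let $x^*$ have the smallest objective value among them. Use the normal form (9) at $x^*$, where $\gamma<0$ by (3). Let $x'$ be either of the other two, with multiplier $\mu'=\mu^*+\nu$. We have $\nu\ne0$, since $H(\mu^*)$ is nonsingular.

We claim that $f(x')>f(x^*)$. Otherwise the values are equal, and (1) applied at both points shows that $y=x'-x^*$ satisfies $y^TH(\mu^*)y=y^TH(\mu')y=0$. Then $y^TBy=0$, so $y\in T$ by feasibility. This contradicts $K(x^*)=\{0\}$.

By (10), $R(1/\nu)$ is finite and negative. No $1+\nu\beta_i$ vanishes, for then $R$ would have a pole at $1/\nu$ if $e_i\ne0$, and $H(\mu')$ would be singular if $e_i=0$. Thus $H(\mu')$ is congruent to the diagonal matrix with entries $\nu^2R(1/\nu)$ and $1+\nu\beta_i$. As it has only one negative eigenvalue, $\nu$ lies in the interval

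$$
V:=\{\nu:1+\nu\beta_i>0\text{ for all }i\},
$$

which contains $0$. Also, $d'(\mu')=0<d''(\mu')$ by (3), and so

$$
R'(1/\nu)=0<R''(1/\nu).\tag{17}
$$

The functions $E_k(\nu):=\sum_i\rho_i\beta_i(1+\nu\beta_i)^{-k}$, $k=3,4$, are nonincreasing on $V$. Differentiating (10) gives

$$
R''(1/\nu)=2\gamma+2\nu^3E_3(\nu),\qquad R'''(1/\nu)=-6\nu^4E_4(\nu).
$$

By (17), $\nu E_3(\nu)>0$ at both of the other minimizers. Since $E_3$ is nonincreasing, their values of $\nu$ have the same sign. Replacing $g$ by $-g$ if necessary, we write these values as $1/\zeta_1$ and $1/\zeta_2$ with $0<\zeta_1<\zeta_2$.

Since $E_4$ is nonincreasing, $R'''$ cannot pass from negative to positive values on $[\zeta_1,\zeta_2]$. The minimum of $R''$ on this interval is therefore attained at an endpoint, and it is positive by (17). This contradicts $R'(\zeta_1)=R'(\zeta_2)=0$. ∎

Suppose now that Theorem 3 fails. By Lemma 1, we can choose local-nonglobal minimizers $x_1,x_2,x_3$ with $x_j\notin x_i+K(x_i)$ for $i<j$. Put $b_{ij}:=(x_i-x_j)^TB(x_i-x_j)$.

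If $b_{ij}=0$, the line through $x_i$ and $x_j$ is feasible. The quadratic $f$ has two local minimizers on this line, so it is constant there. Then $x_j-x_i\in K(x_i)$ by (1), contrary to our choice. Hence all $b_{ij}\ne0$.

A line with three feasible points is feasible, so the three points span a plane $A$. In barycentric coordinates on $A$,

$$
g(t_1x_1+t_2x_2+t_3x_3)=-\sum_{i<j}b_{ij}t_it_j .
$$

This ternary form is nonsingular, so $A$ contains no feasible line. Consequently no nonzero vector of $K(x_i)$ is parallel to $A$.

Replace $f$ by $f+\epsilon\operatorname{dist}(x,A)^2$ with $\epsilon>0$. Each $x_i$ remains a KKT point with the same multiplier, and the Hessian of the Lagrangian becomes positive definite on its tangent space. For small $\epsilon$, each $x_i$ also remains nonglobal. The new problem has three strict local-nonglobal minimizers, which contradicts Lemma 6. ∎

## 3 Examples and sharpness

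### 3.1 The bound of Theorem 1 is attained for every $\kappa$

The function $h_0(z):=\tan((2\kappa+1)\arctan z)$ is the map $z\mapsto z^{2\kappa+1}$ of the unit disc, transferred to $\mathbb U$. It has the form (8) with $a=1/(2\kappa+1)$, with $\kappa$ positive and $\kappa$ negative poles. Its critical points are $\pm\mathrm i$, each of multiplicity $2\kappa$.

For small $\delta>0$, the function $h(z):=h_0(z-\delta)$ therefore has $\kappa$ poles of each sign and $4\kappa$ critical points in the right half-plane. Write $h$ as in (8). Define an instance by (9), with $n=2\kappa+1$, $\mu^*=0$ and

$$
\gamma=-1,\qquad\alpha=2+a,\qquad\beta_i=-1-\epsilon t_i,\qquad\rho_i=\epsilon^2m_i .
$$

The origin is a strict local-nonglobal minimizer by Lemma 1. By (10),

$$
R'(1+z)=a-2z+\sum_i\frac{\epsilon^2m_i(1+\epsilon t_i)}{(z-\epsilon t_i)^2}.
$$

As $\epsilon\downarrow0$, we have $R'(1+\epsilon z)\to h'(z)$ away from the $t_i$, and $R'(1+z)\to a-2z$ away from $0$, both locally uniformly. By Hurwitz's theorem, for small $\epsilon$ the function $R'$ has $4\kappa$ zeros at $1+\epsilon(\delta\pm\mathrm i)+o(\epsilon)$ and one more near $1+a/2$. All of them have real part greater than $1$.

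Finally, $S(1)\to1+a>0$ and $R'(1)\to h'(0)>0$. So $\sigma=1$ is admissible, and $n_-(H(1))=\kappa$ by (12). Thus $N=4\kappa+1$. For larger $n$, add variables with $\beta_i=e_i=0$.

### 3.2 Six eigenvalues are needed even without a definite shift

One might hope for a better bound when $\kappa=1$ is the smallest value available. This is not the case. Consider

$$
f=-y_0^2+y_1^2+y_2^2,\qquad g=2y_0+80y_0^2+36y_0y_1+14y_0y_2-60y_1^2-39y_2^2 .
$$

The origin is a strict local-nonglobal minimizer with $\mu^*=0$, and

$$
S(\zeta)=80-\zeta-\frac{324}{\zeta-60}-\frac{49}{\zeta-39}.
$$

The pair is not definite, because $P$ is indefinite, $S<0$ for $\zeta>60$, and $S>0$ for $\zeta<39$.

Take $\sigma=1/40$. Then $S(40)=36/5$ and $R'(40)>0$, so the shift is admissible with $\kappa=1$. The eigenvalues with $\operatorname{Re}(\xi/\xi^*)>1$ correspond to the zeros of $\Pi$ with $\operatorname{Re}\zeta>40$. We have

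$$
\Pi(40-z)=2z^5+76z^4+642z^3+19831z^2+38360z+783840 .
$$

The first column of the Routh array is, after rounding, $2,\ 76,\ 120.1,\ 8612.6,\ 6799.4,\ 783840$. All entries are positive, so all five roots have $\operatorname{Re}z<0$ [5, Chapter XV]. Hence $\xi^*$ is the sixth-leftmost eigenvalue.

### 3.3 Two minimizers for a pair that is not definite

The bound of Theorem 3 is attained by definite pairs [12], and also by pairs that are not definite. Minimize $x_1^2-80x_2^2+22x_1+184x_2$ subject to $x_1x_2=1$. The diagonal of any combination of the Hessians is a multiple of $(1,-80)$, so no combination is definite. Along $x=(t,1/t)$ the objective is unbounded below and has derivative

$$
2(t-1)(t-2)(t+4)(t+10)/t^3 .
$$

Thus $t=2$ and $t=-10$ both give strict local-nonglobal minimizers.

## 4 Conclusion

The link between local minimizers and extremal eigenvalues holds on every quadric. With a definite shift, three eigenvalues decide the existence of all local-nonglobal minimizers. Without one, six eigenvalues at each end of the spectrum suffice to find the strict ones, of which there are at most two. Our results concern exact arithmetic; we have not tested the numerical performance of the algorithm in §2.3.
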